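\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\hc}{\hat{\mathbf{c}}}
\newcommand{\hT}{\hat{\mathbf{t}}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\hk}{\hat{\mathbf{k}}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title{Crystallization of carbon into nanotubes under tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider atoms in three-dimensional space that interact through two- and three-body potentials favoring $sp^2$ bonding and are pulled by a small force $p$. The only assumption on the bond graph is that it transmits the force. We prove that the ground states are single-walled nanotubes. Among screw-periodic configurations the minimizers are exactly helical nanotubes, and finite clusters of almost minimal energy are nanotubes up to a bounded number of atoms. The selected radius is of order $p^{-1/3}$ and the selected chirality is close to armchair. Every sufficiently wide armchair nanotube is the unique ground state for an interval of forces.
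\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A single-walled carbon nanotube is a sheet of graphene closed up into a seamless cylinder \cite{DDS,Iijima}. It is encoded by the lattice vector that runs once around the circumference. The length of this vector fixes the diameter, and its direction distinguishes \emph{zigzag}, \emph{armchair}, and \emph{chiral} tubes. Mathematical descriptions of nanotubes usually start from this rolled-up sheet. We address the question that comes first: does an atomic interaction that knows nothing about sheets or cylinders select a nanotube as its ground state?

We work in the framework of molecular mechanics, with a two-body term favoring unit bonds and a three-body term favoring bond angles of $2\pi/3$. In the plane, energies of this type crystallize in the hexagonal lattice \cite{ELi,FES,MS}. See \cite{BL} for the crystallization problem in general and \cite{FT,Theil} for other lattices. For nanotubes, the available results are either local or fix the bond graph. Optimal zigzag and armchair geometries were identified in \cite{MMPS,MMPS2}. Friedrich, Mainini, Piovano, and Stefanelli \cite{FMPS} proved that wide zigzag nanotubes are strict local minimizers under small stretching, which validates the Cauchy-Born rule for them. Schmidt and Steinbach \cite{SS} developed a stability criterion for objective structures and applied it numerically to a chiral tube. Computer-assisted proofs of local minimality for specific capped tubes are given in \cite{ACW}. Rolled-up structures also appear among the optimal deformations of a given hexagonal lattice in \cite{FS}.

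The review \cite{FMP} suggests that local minimality is the most one can hope for in general, since global minimizers may have an entirely different topology. There are two evident obstructions. If a fourth bond is cheap, diamond is preferred to every $sp^2$ structure. Moreover, a long stretched tube lowers its energy by breaking \cite{FMPS}. We show that, for small forces, there is no other obstruction. We use the energy of \cite{FMPS}, assume that the three-body term rules out a fourth bond, and require the loaded structure to be connected. Our results are the following.

First, the connected screw-periodic configurations of least enthalpy per atom are helical single-walled nanotubes (Theorem \ref{th:main}). The number of atoms per period, the period, the twist, and the bond graph are all free. The hexagonal network, the cylindrical topology, and the Cauchy-Born rule are thus consequences of energy minimization. To our knowledge, this is the first crystallization theorem for nanotubes.

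Secondly, periodicity need not be assumed either. If a finite cluster is pulled at two of its atoms and its energy is within a constant of the infimum, then all but a bounded number of its atoms have the environment of an optimal nanotube (Theorem \ref{th:finite}).

Finally, we determine which nanotubes occur (Theorem \ref{th:chirality}). Their chirality tends to the armchair one as the force tends to zero, and each wide armchair tube is the unique ground state for some forces. Zigzag tubes, although stable by \cite{FMPS}, are never ground states in this regime.

The main difficulty is that the energy does not resist torsion about a bond. Besides graphene, many networks have unit bonds and perfect angles. Examples are the $K_4$ crystal \cite{Sunada} and graphene sheets meeting along triple junctions, as in the carbon honeycombs of \cite{KZ}. Small energy therefore does not imply that a configuration is locally a sheet. For instance, tubes with interior walls compete with nanotubes at the same order of energy.

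The proof has three parts. We first show that every slab crossed by the configuration costs asymptotically at least as much as a slab of an optimal tube. For this we touch the configuration from outside with large balls, in the spirit of the Alexandrov-Bakelman-Pucci method (see, e.g., \cite{Savin}). At the contact points the maximum principle forces a graphene structure. The resulting estimate is related to the sharp bound of the diameter of a surface by its total mean curvature, recently proved by Topping \cite{Topping} and Miura \cite{Miura}, but we do not use that bound. Next, we show that slabs of almost optimal cost contain a single hexagonal tube and nothing else. This is a discrete counterpart of Allard's regularity theorem \cite{Allard}, and it rests on his monotonicity formula and on a Liouville theorem for networks. The last part is an exact inequality for hexagonal tubes of arbitrary chirality. As in \cite{CDKM,FrT}, we make a cell energy coercive by adding null Lagrangians. The angle-sum estimate of \cite{FMPS} is replaced by a version of Fenchel's inequality \cite{Fenchel} in $SO(3)$.

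Section \ref{sec:setting} describes the model, and Section \ref{sec:results} states the results. In Section \ref{sec:proof} we formulate the three estimates just described and deduce the crystallization theorems from them. The estimates are proved in Sections \ref{sec:local}--\ref{sec:calibration}. Section \ref{sec:chirality} treats the selection of the chirality.

\section{Energy and nanotube geometry}\label{sec:setting}

\subsection{Configurational energy}
A \emph{configuration} is a locally finite set $X\subset\R^3$ of atoms. Two distinct atoms are \emph{bonded}, written $x\sim x'$, if $|x-x'|<1.1$. The energy of an atom is
\[
E_x=\frac12\sum_{x'\sim x}v_2(|x-x'|)+\sum_{\{x',x''\}}v_3(\angle x'xx''),
\]
where the second sum runs over the pairs of distinct atoms bonded to $x$. For finite $X$ we set $E(X)=\sum_xE_x$. We make the following assumptions.
\begin{itemize}
\item[(H1)] $v_2:(0,\infty)\to[-1,\infty)$ is smooth, vanishes on $[1.1,\infty)$, and equals $-1$ exactly at $1$. Moreover, $v_2''(1)>0$ and $\liminf_{r\to0}v_2(r)>-1$.
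\item[(H2)] $v_3:[0,\pi]\to[0,\infty)$ is smooth, vanishes exactly at $2\pi/3$, and $v_3''(2\pi/3)>0$.
\item[(H3)] Any four unit vectors $d_1,\dots,d_4\in\R^3$ satisfy $\sum_{i<j}v_3(\angle(d_i,d_j))>3/5$.
\end{itemize}
Apart from the condition at $r=0$, (H1) and (H2) are the hypotheses of \cite{FMPS}. No four vectors have pairwise angles $2\pi/3$, so (H3) holds for all large multiples of any $v_3$ satisfying (H2).

We call $e(x)=E_x+3/2$ the \emph{excess} of $x$. Suppose $x$ has $m\ge4$ bonds. Averaging (H3) over quadruples shows that its three-body energy exceeds $m(m-1)/20\ge(m-3)/2$ by a fixed amount. Hence $e\ge0$. Moreover, there is $e_0>0$ such that an atom with $e(x)\le e_0$ has exactly three bonds, with lengths $1+O(e(x)^{1/2})$ and angles $2\pi/3+O(e(x)^{1/2})$.

A configuration is \emph{screw-periodic} if it consists of $n<\infty$ orbits of a screw motion that advances by $L>0$ along its axis, cf.~\cite{DJ}. The angle of the screw is arbitrary, and angle zero gives the periodic configurations of \cite{FMPS}. The \emph{enthalpy per atom} under the axial force $p>0$ is
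\[
H_p(X)=\frac1n\Big(\sum_{i=1}^nE_{x^i}-pL\Big),
\]
where $x^1,\dots,x^n$ represent the orbits. For finite $X$, let $L(X)$ be the largest distance between two atoms in the same connected component of the bond graph. Then $E(X)-pL(X)$ is the energy of a cluster pulled at two atoms of one molecule.

\subsection{Helical nanotubes}
Let $\HH\subset\R^2$ be the honeycomb with unit bonds and $0\in\HH$. It has $\rho=4/(3\sqrt3)$ sites per unit area and is the union of a triangular lattice $\Lambda$ and a translate $\Lambda'$. Let $a_1,\dots,a_6$ be the shortest vectors of $\Lambda$ in cyclic order, so that $|a_j|=\sqrt3$. For a \emph{chiral vector} $\bc\in\Lambda\setminus\{0\}$ we put
\[
h=2\pi/|\bc|,\qquad \hc=\bc/|\bc|,\qquad \hT=\hc^\perp .
\]
The \emph{chiral angle} $\theta\in[0,\pi/6]$ is the least angle between $\bc$ and the $a_j$. Zigzag tubes have $\theta=0$. The armchair tube $(n,n)$ has $\bc=n(a_1+a_2)$ and $\theta=\pi/6$.

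Let $\zeta=(\bk,A,s,s_3)$, where $\bk\in\R^2\setminus\{0\}$, $A\in\R^{2\times2}$ is symmetric, $s\in\R^2$, and $s_3\in\R$. With $\hk=\bk/|\bk|$ and $\tilde\xi=(I+h^2A)\xi+h^2s\one_{\Lambda'}(\xi)$, define for $\xi\in\HH$
\begin{equation}\label{eq:helical}
y_\zeta(\xi)=\Big(\hk^\perp\cdot\tilde\xi,\ \Big(\frac1{h|\bk|}-hs_3\one_{\Lambda'}(\xi)\Big)\big(\cos(h\bk\cdot\tilde\xi),\sin(h\bk\cdot\tilde\xi)\big)\Big).
\end{equation}
In this eight-parameter family, the translation by $a\in\Lambda$ acts as the screw motion about the axis $\R\be_1$ with angle and advance
\[
\vartheta(a)=h\bk\cdot(I+h^2A)a,\qquad \ell(a)=\hk^\perp\cdot(I+h^2A)a .
\]
The sheet closes up along $\bc$ if
\begin{equation}\label{eq:closed}
\vartheta(\bc)=2\pi,\qquad \ell(\hc)=0,
\end{equation}
that is, if $\bk=(I+h^2A)\hc/|(I+h^2A)\hc|^2$. We then call $y_\zeta(\HH)$ a \emph{helical nanotube}. For bounded parameters and small $h$, its bond graph is $\HH/\Z\bc$. It is screw-periodic, has length $\ell(\hT)/(\rho|\bc|)$ per atom, and is an objective structure with two orbits \cite{James}. It is \emph{polyhedral} \cite{CH} if $s_3=0$, all bonds have length one, and all bond angles are equal.

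Below, $c$ and $C$ are positive constants that depend only on $v_2$ and $v_3$, unless stated otherwise. Matrices carry the Frobenius norm.

\section{Main results}\label{sec:results}

We assume (H1)--(H3) throughout, and $p_0>0$ denotes a sufficiently small number depending on $v_2$ and $v_3$. Define $b$ and $\eps=\eps(p)$ by
\begin{equation}\label{eq:eps}
b=\frac9{512}\,v_3''(2\pi/3),\qquad p=8\pi\rho b\,\eps^3 .
\end{equation}
We first identify the candidates for the ground state.

\begin{proposition}[Relaxed nanotubes]\label{prop:relaxed}
Let $p<p_0$ and $\pi\le\eps|\bc|\le4\pi$. There is a polyhedral nanotube with chiral vector $\bc$ and bounded parameters. In a neighborhood of fixed size of these parameters, $H_p$ has a unique minimizer $\mathcal N_\bc$ among helical nanotubes, and
\[
H_p(\mathcal N_\bc)=-\tfrac32+b(h^4-4\eps^3h)+O(\eps^6).
\]
\end{proposition}

Let $g(p)$ be the least of the finitely many numbers $H_p(\mathcal N_\bc)$. We call $\mathcal N_\bc$ \emph{optimal} if it attains this value. Since some $\bc$ has $|\bc|=2\pi/\eps+O(1)$, we have
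\begin{equation}\label{eq:g}
g(p)=-\tfrac32-3b\eps^4+O(\eps^6).
\end{equation}

\begin{theorem}[Crystallization]\label{th:main}
Let $0<p<p_0$. Every screw-periodic configuration $X$ with connected bond graph satisfies
\[
H_p(X)\ge g(p).
\]
Equality holds if and only if $X$ is congruent to an optimal nanotube.
\end{theorem}

In particular, an optimal nanotube has the least energy per atom among all connected screw-periodic configurations with at least its length per atom. For these tubes, this is a global form of the Cauchy-Born rule in which the bonds are allowed to rearrange.

To state the result for finite clusters, let $R\ge2$. An atom $x\in X$ is \emph{$R$-perfect} if there is a congruent copy $\mathcal N$ of an optimal nanotube with the following property: $X\cap B_R(x)$ is obtained from a subset of $\mathcal N$ containing $\mathcal N\cap B_{R-1}(x)$ by moving each atom by at most $1/R$. Otherwise $x$ is \emph{$R$-defective}.

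\begin{theorem}[Finite clusters]\label{th:finite}
Let $0<p<p_0$ and $R\ge2$. There are $c,C>0$, depending also on $p$ and $R$, such that every configuration $X$ with $n$ atoms satisfies
\[
E(X)-pL(X)\ge n\,g(p)-C+c\,\#\{x\in X:\ x\text{ is $R$-defective}\}.
\]
For every $n$, some configuration with $n$ atoms has $E(X)-pL(X)\le n\,g(p)+C$.
\end{theorem}

Thus the number of defective atoms in an almost minimizer is bounded independently of $n$. It cannot be zero, because a finite tube has ends.

\begin{theorem}[Selection of the chirality]\label{th:chirality}
The optimal nanotubes have the following properties.
\begin{itemize}
\item[1.] Their radius is $1/\eps+O(1)$ and their chiral angle is $\pi/6-O(\eps^{1/2})$. In particular, they are not zigzag for $p<p_0$.
\item[2.] For every large $n$ there is an open interval of forces for which the armchair tube $(n,n)$ is, up to congruence, the only optimal nanotube.
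\item[3.] There are arbitrarily small forces for which all optimal nanotubes are chiral.
\end{itemize}
\end{theorem}

The threshold $p_0$ comes from compactness arguments and is not explicit. The proofs also use that the bending energy of this model is quartic in the curvature. They do not cover energies with an additional dihedral term.

\section{Crystallization: Proof of Theorem \ref{th:main} and Theorem \ref{th:finite}}\label{sec:proof}

We introduce some notation and state the three main estimates.

\smallskip\noindent\textbf{Cost of a slab.}
Put $\mu=-3/2-g(p)=3b\eps^4+O(\eps^6)$. The \emph{slab} over an interval $I$ is $\{x:\eps x_1\in I\}$. For finite $X$, its \emph{cost} is
\[
\nu(I)=\frac1{4b\rho\eps^2}\sum_{x\in X,\ \eps x_1\in I}\big(e(x)+\mu\big).
\]
By \eqref{eq:eps},
\begin{equation}\label{eq:cost}
E(X)-pL(X)-g(p)\,\#X=4b\rho\eps^2\big(\nu(\R)-2\pi\eps L(X)\big).
\end{equation}
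A slab of bounded cost contains $O(\eps^{-2})$ atoms, whose total excess is $O(\eps^2)$. We say that $X$ \emph{crosses} $I$ if a path of bonds joins the two sides of the slab.

\begin{proposition}[Cost controls length]\label{prop:length}
Let $p_k\to0$, and let $X_k$ be finite configurations crossing a bounded open interval $I$. Then their costs satisfy $\liminf_k\nu_k(I)\ge2\pi|I|$.
\end{proposition}

\noindent\textbf{Charts and frames.}
A \emph{chart} of radius $r$ is a map $y:\HH\cap B_r(\xi_0)\to X$ that lies within $1/100$ of an isometric embedding of the plane. It sends bonds to bonds. A \emph{star} is a site together with its three neighbors. Where $e\le e_0$, two charts that share an atom also share its neighbors. After composition with a symmetry of $\HH$ they agree on a star, hence on the adjacent stars, and so on. We refer to this as \emph{uniqueness of charts}.

The lattice $\Lambda$ divides the plane into equilateral triangles, which form two translation classes, labeled $\pm$. Let $\mathrm Iy$ be the piecewise affine interpolation of $y|_\Lambda$. The \emph{frame} of a triangle is the element of $SO(3)$ whose first two columns form the polar factor of $\nabla\mathrm Iy$. Nearby frames will be joined by shortest geodesics.

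\smallskip\noindent\textbf{Tubular slabs.}
Let $j\in\Z$ and $\eta>0$. We say that $X$ is \emph{$\eta$-tubular at $j$} if there are $\bc\in\Lambda$ with $|\eps|\bc|-2\pi|\le\eta$ and an injective map $y:\{\xi\in\HH/\Z\bc:|\eps\hT\cdot\xi|\le3\}\to X$ such that:
\begin{itemize}
\item[(T1)] $y$ is a chart on every ball of radius $20$ in its domain;
\item[(T2)] $|\eps y_1(\xi)-j-\eps\hT\cdot\xi|\le\eta$, and the image of $y$ contains all atoms with $|\eps x_1-j|\le2$;
\item[(T3)] the frames along a path going once around the tube form a noncontractible loop in $SO(3)$.
\end{itemize}

\begin{proposition}[Almost optimal slabs are tubular]\label{prop:tube}
For every $\eta>0$ there are $\delta>0$ and $T\in\mathbb N$ such that the following holds for small $p$. If $X$ crosses $(j-T,j+T+1)$ and $\nu([i,i+1))\le2\pi+\delta$ for all integers $i$ with $|i-j|\le T$, then $X$ is $\eta$-tubular at $j$.
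\end{proposition}

\begin{proposition}[Cost of a tube controls its defects]\label{prop:block}
There are $\eta_0,C_0>0$ such that the following holds for small $p$ and $\eta\le\eta_0$. Let $X$ be $\eta_0$-tubular at $j_-,\dots,j_+$ and $\eta$-tubular at $j_\pm$. Assume that $\nu([i,i+1))\le2\pi+1$ for $j_--4\le i\le j_++4$. Then $I=[j_-,j_++1)$ satisfies
\[
\nu(I)\ge2\pi|I|-C_0(\eta+\eps^{1/2})+c(p,R)\,\#\{\text{$R$-defective atoms in the slab over }I\},
\]
with $c(p,R)>0$.
\end{proposition}

The error in the last estimate does not grow with $|I|$. This allows the slabs that are not tubular to pay for it.

\begin{proof}[Proof of Theorem \ref{th:finite}]
For the upper bound, take the $n$ atoms of an optimal nanotube with the smallest nonnegative axial coordinates.

For the lower bound, place two atoms realizing $L(X)$ at $0$ and $L(X)\be_1$. Consider the indices $0\le j<\lfloor\eps L(X)\rfloor$, and set $\Delta_j=\nu([j,j+1))-2\pi$. By Proposition \ref{prop:length}, $\Delta_j\ge-\eta(p)$, where $\eta(p)\to0$ as $p\to0$.

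Let $\eta_1=\min\{\eta_0,\delta_0/(8C_0)\}$, where for $l=0,1$ the pair $(\delta_l,T_l)$ is given by Proposition \ref{prop:tube} for $\eta_l$. We may assume $\delta_1\le\delta_0\le1$ and $T_1\ge T_0\ge4$. Call $j$ \emph{$l$-good} if all integers $i$ with $|i-j|\le T_l$ are indices and satisfy $\Delta_i\le\delta_l$. In each maximal interval of $0$-good indices that contains a $1$-good index, the indices from the first to the last $1$-good one form a \emph{block}. Let $\mathcal O$ be the set of indices outside the blocks, and let
\[
\Omega=\sum_{j\in\mathcal O,\ \Delta_j>\delta_1}\Delta_j .
\]
An index in $\mathcal O$ is not $1$-good. It is therefore within $T_1$ of an end of the range or of an index $i$ with $\Delta_i>\delta_1$. Such an $i$ belongs to $\mathcal O$, since the endpoints of the blocks are $1$-good. For the same reason, between two consecutive blocks there is an index with $\Delta_i>\delta_0$. Hence
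\[
\#\mathcal O\le(2T_1+1)(2+\Omega/\delta_1),\qquad \#\{\text{blocks}\}\le1+\Omega/\delta_0 .
\]
Choose $p_0$ so small that $(2T_1+1)\eta(p)\le\delta_1/4$ and $C_0(\eta_1+\eps^{1/2})\le\delta_0/4$. Applying Proposition \ref{prop:block} to each block gives
\[
\sum_j\Delta_j\ge\tfrac12\Omega-1+c(p,R)\,\#\{\text{$R$-defective atoms in the blocks}\}.
\]
Every atom costs at least $c\eps^2$. Thus the slabs with index in $\mathcal O$ contain at most $C\eps^{-2}(1+\Omega)$ atoms, and each atom outside all the slabs adds at least $c\eps^2$ to $\nu(\R)$. The claim follows from \eqref{eq:cost}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let the axis be $\R\be_1$, and put $X_m=X\cap\{0\le x_1<mL\}$. This configuration has $mn$ atoms and energy $m\sum_iE_{x^i}+O(1)$. Since $X$ is connected, $L(X_m)\ge mL-3$. Theorem \ref{th:finite} gives $H_p(X)\ge g(p)$ as $m\to\infty$.

If equality holds, the number of $R$-defective atoms of $X_m$ stays bounded. By periodicity, $X$ has no $R$-defective atom for any $R$. There are only finitely many optimal nanotubes, each with two orbits of atoms. Letting $R\to\infty$ at a fixed atom, we conclude by compactness that $X$ is congruent to one of them.
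\end{proof}

\section{Local geometry of configurations with small excess}\label{sec:local}

\subsection{Exact nets}
An \emph{exact net} is a configuration with $e\equiv0$. If the excess of a sequence of configurations tends to zero locally uniformly, then a subsequence converges locally, together with its bonds, to an exact net. The three bond vectors $d$ at an atom $x$ with $e(x)\le e_0$ satisfy
\begin{equation}\label{eq:star}
\sum_dd=O(e(x)^{1/4}),\qquad \sum_dd\otimes d=\tfrac32\Pi_x+O(e(x)^{1/4}),
\end{equation}
where $\Pi_x$ is the orthogonal projection onto a plane. Exact nets have the following properties.
\begin{itemize}
\item[(N1)] Affine functions are harmonic on the bond graph, by \eqref{eq:star}. Hence no component is finite. If the net lies in a closed half-space and has an atom on the bounding plane, then the component of this atom lies in the plane and is a honeycomb.
\item[(N2)] A chart of radius $r$ is isometric on the concentric ball of radius $r-5$. Indeed, the exterior angles of a six-cycle add up to $2\pi$, so the cycle is planar by the equality case of Fenchel's inequality. Adjacent hexagons are coplanar because stars are planar.
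\end{itemize}
By compactness, a chart of fixed radius $r$ with small excess is close to an isometry on the ball of radius $r-5$.

\subsection{Expansions on a cell}
The \emph{cell} $Z_v=\HH\cap\overline B_{\sqrt3}(v)$ of $v\in\Lambda$ consists of $v$, its three neighbors, and the six sites $v+a_j$. On $Z_0$, write $y(\xi)=(\xi+u(\xi),w(\xi))\in\R^2\times\R$, and assume that $N=\max(|u|+w^2)$ is small. At the four inner sites put
\[
q(\xi)=\frac43\sum_{\xi'\sim\xi}\big(w(\xi')-w(\xi)\big),
\]
and for a function $f$ of these sites let $\langle f\rangle=\frac12f(0)+\frac16\sum_{\xi\sim0}f(\xi)$. Define a vector $w'$, a symmetric matrix $\kappa$, and a number $\chi$ by
\[
w(a_j)-w(0)=w'\cdot a_j+\tfrac12a_j\cdot\kappa a_j+\tfrac{\sqrt3}2(-1)^j\chi,\qquad j=1,\dots,6 .
\]
The quantities $q,\kappa,\chi$ determine $w$ up to an affine function.

We also need three quantities that are invariant under isometries of $\R^3$. Let $D(\xi)$ be $2\pi$ minus the sum of the three bond angles at $y(\xi)$. Let $2G/\rho$ be $2\pi$ minus the sum of the angles at $y(0)$ of the six triangles of $\mathrm Iy$. Finally, each class contains exactly one pair of triangles at $0$ that differ by $a_i$. Let $\omega_i^\pm$ be the angle of the rotation between their frames. The same quantities for the cell $Z_v$ are written $\kappa(v)$, $G(v)$, and so on.

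\begin{lemma}[Expansions]\label{lem:expand}
We have $\tr\kappa=\langle q\rangle$. With $J$ a rotation by a right angle, and up to errors $O(N^2)$,
\[
D=\tfrac{3\sqrt3}{16}q^2,\qquad G=\det\kappa-\chi^2,\qquad (\omega_i^\pm)^2=|(\kappa\pm\chi J)a_i|^2 .
\]
\end{lemma}

\begin{proof}
Both $\frac92\tr\kappa$ and $\frac92\langle q\rangle$ equal $\sum_j(w(a_j)-w(0))$. The other quantities are smooth in $(u,w)$, even in $w$, and $O(|u|^2)$ for $w=0$. Up to $O(N^2)$ they are therefore quadratic forms in $w$, which we compute for $u=0$.

If two horizontal rays enclosing the angle $\alpha\in\{\pi/3,2\pi/3\}$ are given slopes $z,z'$, their angle changes to second order by $-\frac2{\sqrt3}\big(zz'-\frac12(z^2+z'^2)\cos\alpha\big)$. For three bonds this gives $D=(z_1+z_2+z_3)^2/\sqrt3$. For the six triangles it gives
\[
\frac{2G}\rho=\frac2{\sqrt3}\sum_j\Big(z_jz_{j+1}-\frac12z_j^2\Big),\qquad z_j=\frac{w(a_j)-w(0)}{\sqrt3}.
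\]
This form is diagonal in the Fourier modes $0,\pm1,\pm2,3$ of $\Z/6\Z$. They correspond to $\tr\kappa$, $w'$, the traceless part $\kappa^\circ$, and $\chi$. Their contributions to $G$ are $(\tr\kappa)^2/4$, $0$, $-|\kappa^\circ|^2/2$, and $-\chi^2$.

To first order, $\omega_i^\pm$ is the norm of the difference of $\nabla\mathrm Iw$ on the two triangles. The quadratic part of $w$ contributes $\kappa a_i$ to this difference. On the triangle with barycenter $\xi$, the alternating part has gradient $\pm\chi J\xi$ according to the class, so it contributes $\pm\chi Ja_i$.
\end{proof}

Since $e\ge\frac16v_3''(2\pi/3)D^2-Ce^{3/2}$, the lemma implies
\begin{equation}\label{eq:gauss}
q^2\le(e/b)^{1/2}+O(e+N^2),\qquad |\kappa|^2+2\chi^2=\langle q\rangle^2-2G+O(N^2).
\end{equation}
We call $(u,w)$ \emph{normalized} if $w(0)=w(a_1)=w(a_2)=0$, $u(0)=0$, and $u(a_1)\parallel a_1$. This can be achieved by a rigid motion. In the plane, a connected union of stars is infinitesimally rigid once its bond lengths and angles are prescribed. Thus a normalized pair satisfies
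\begin{equation}\label{eq:korn}
N\le C\Big(\sum e^{1/2}+\sum q^2+|\kappa|^2+\chi^2\Big),
\end{equation}
with sums over the inner sites. In a chart with small excess, the sides of the six triangles are second-neighbor distances, so $|G|\le C\sum_{|\xi|\le2}e(y(\xi))^{1/2}$. With \eqref{eq:gauss} and \eqref{eq:korn} we obtain
\begin{equation}\label{eq:rigid}
N\le C\sum_{|\xi|\le2}e(y(\xi))^{1/2}.
\end{equation}
Adjacent cells share a star, so the corresponding bound holds on any patch of fixed size.

\subsection{Smoothing the graphene part}
Fix a large $M$ and a sufficiently small $e_M>0$. An atom is \emph{regular} if it is the center of a chart of radius $10M$ on which $e\le e_M$. Attach an abstract regular hexagon to every hexagon of such a chart that has a regular vertex. By uniqueness of charts, these faces form a closed subset $\Sigma$ of a flat surface.

In a chart, let $\bar y$ be the mean of the piecewise affine interpolations of $y|_\Lambda$ and $y|_{\Lambda'}$. Let $\varphi_M=M^{-2}\varphi(\cdot/M)$, where $\varphi$ is a radial mollifier supported in $B_1$. The map $Y=\varphi_M*\bar y$ does not depend on the chart and defines a smooth immersion $Y:\Sigma\to\R^3$. Denote its shape operator by $S$. As the excess tends to zero, so does the distance from a regular atom to $Y(\Sigma)$.

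\begin{lemma}[Excess controls curvature]\label{lem:smooth}
Let $U\subset\R^3$ be a Borel set and $U'$ its $10M$-neighborhood. Then
\[
\int_{Y^{-1}(U)}dA\le\frac{1+C/M}\rho\,\#(X\cap U'),\qquad
\int_{Y^{-1}(U)}|S|^4\,dA\le\frac{1+C/M}{\rho b}\sum_{x\in X\cap U'}e(x).
\]
\end{lemma}

\begin{proof}
The map $Y$ is almost isometric. Assigning each point of $\Sigma$ to its nearest vertex gives the first bound.

Fix $\xi_0\in\Sigma$, and put $\Xi=\sum_{\xi\in B_{3M}(\xi_0)}e(y(\xi))^{1/2}$ in a chart. By \eqref{eq:rigid}, we may write $y=(\xi+u,w)$ on $B_{2M}(\xi_0)$ with $N\le C_M\Xi$. For small $e_M$, all errors of size $C_M\Xi^2$ are at most $M^{-3}\Xi$. In particular, $|S(\xi_0)|^2\le|D^2(\varphi_M*\bar w)(\xi_0)|^2+M^{-3}\Xi$.

The measure $D^2\mathrm Iw$ is carried by the edges of the triangulation. Its part on the six half-edges at $v$ has total variation $O(|\kappa(v)|+|\chi(v)|)$ and mass $\frac2\rho\kappa(v)$. Indeed, the mass is linear in $w$, has this value for quadratic $w$, and vanishes for the alternating mode by symmetry. Hence
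\[
D^2(\varphi_M*\mathrm Iw)(\xi_0)=\frac2\rho\sum_v\varphi_M(\xi_0-v)\kappa(v)+O(M^{-3})\sum_{|v-\xi_0|\le M+2}(|\kappa(v)|+|\chi(v)|).
\]
The weights add up to $1+O(1/M)$. By Jensen's inequality, \eqref{eq:gauss}, and \eqref{eq:rigid},
\[
|D^2(\varphi_M*\mathrm Iw)(\xi_0)|^2\le\frac2\rho\sum_v\varphi_M(\xi_0-v)\big(\langle q^2\rangle(v)-2G(v)\big)+CM^{-3}\Xi .
\]
Now $2G(v)/\rho$ is the sum of the six differences between $\pi/3$ and the angles at $v$, and the three differences in each triangle add up to zero. The terms with $G$ therefore contribute $O(M^{-3}\Xi)$. The same argument applies to $\Lambda'$. By convexity and \eqref{eq:gauss},
\[
|S(\xi_0)|^2\le\frac1\rho\sum_{\xi\in\HH}\big(\varphi_M+CM^{-3}\one_{B_{3M}}\big)(\xi_0-\xi)\,\Big(\frac{e(y(\xi))}b\Big)^{1/2}.
\]
We square this inequality, use Jensen's inequality again, and integrate over $\xi_0$. By uniqueness of charts, a given atom contributes only for $\xi_0$ in a single flat disc. This proves the second bound.
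\end{proof}

\section{Cost controls length: Proof of Proposition \ref{prop:length}}\label{sec:length}

Let $\mathcal Z$ be the union of $Y(\Sigma)$ and the atoms that are not regular. We have no information on the structure of the latter. However, large balls cannot reach them.

\begin{lemma}[Contact points]\label{lem:contact}
For every $M$ there is $R_M\ge20M$ with the following property. Suppose that an open ball of radius $R_M$ is disjoint from $\mathcal Z$, that $z\in\mathcal Z$ lies on its boundary, and that $e\le1/R_M$ in $B_{R_M}(z)$. Then $z=Y(\xi)$ for an interior point $\xi$ of $\Sigma$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $z=0$ and radii tending to infinity. Since atoms are asymptotically close to $\mathcal Z$, a subsequence converges to an exact net in a closed half-space whose boundary contains $0$. Either $0$ is an atom, or it is an interior point of a planar honeycomb disc by (N2). In the second case the disc lies in the boundary plane. In both cases (N1) shows that the corresponding component is a full honeycomb. Far along the sequence, the atoms approximating this component near $0$ are therefore regular, a contradiction.
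\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:length}]
We may assume that $\nu_k(I)$ is bounded, so that $e=O(\eps^2)$ in the slab. We often omit the index $k$. Fix $I'\Subset I$. Let $M\to\infty$ so slowly that $\eps R_M\to0$ and $e\le\min\{e_M,1/R_M\}$ in the slab. From now on $Y$ and $\mathcal Z$ are rescaled by the factor $\eps$, and $S$ and $dA$ refer to the rescaled immersion. Put $r=\eps R_M$. Let $\Sigma'$ be the part of $\Sigma$ where $Y_1$ is within $r$ of $I'$. Lemma \ref{lem:smooth} gives
\begin{equation}\label{eq:smoothcost}
\int_{\Sigma'}\frac{|S|^4+3}4\,dA\le\nu(I)+o(1).
\end{equation}

For $s\in I'$ consider the compact set
\[
\mathcal Z_s=\{o\in\R^3:\ o_1=s,\ \operatorname{dist}(o,\mathcal Z)\le r\}.
\]
It is nonempty because $X$ crosses $I$. For $\phi\in S^1$ let $\be_\phi=(0,\cos\phi,\sin\phi)$ and $\tau=\partial_\phi\be_\phi$. Let $o$ maximize $\be_\phi\cdot o$ over $\mathcal Z_s$. Then $\operatorname{dist}(o,\mathcal Z)=r$. By Lemma \ref{lem:contact}, $o=Y(\xi)+r\bn$, where $\xi$ is an interior point of $\Sigma$ and $\bn=(\bn_1,\bn_\perp)$ is a unit normal at $\xi$.

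By Sard's theorem for $Y_1$, we have $\bn_\perp\ne0$ unless $s$ belongs to a null set. The slice of $\overline B_r(Y(\xi))$ at height $s$ is then a nondegenerate disc in $\mathcal Z_s$, and maximality forces $\bn_\perp$ to have direction $\be_\phi$. Thus $(\phi,s)$ is the image of $(\xi,\bn)$ under the map
\[
\mathcal F(\xi,\bn)=(\arg\bn_\perp,\ Y_1(\xi)+r\bn_1),
\]
defined on the orientation double cover of $\Sigma$. A measurable selection gives a set $\Gamma$ of such contact pairs that $\mathcal F$ maps bijectively onto a subset of full measure of $S^1\times I'$.

Orient $S$ as the differential of $\bn$. The vectors $\tau$ and $\tau'=|\bn_\perp|\be_1-\bn_1\be_\phi$ form an orthonormal tangent basis, and
\[
d\phi=|\bn_\perp|^{-1}S\tau,\qquad dY_1=|\bn_\perp|\tau',\qquad d\bn_1=|\bn_\perp|S\tau' .
\]
Writing $S_{\tau\tau}=\tau\cdot S\tau$, we obtain the Jacobians
\begin{equation}\label{eq:jacobian}
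|d\phi\wedge d\bn_1|=|\det S|,\qquad J\mathcal F=|S_{\tau\tau}+r\det S| .
\end{equation}
The horizontal slice of the surface through $Y(\xi)$, translated by $r\bn$, lies in $\mathcal Z_s$. Hence $\be_\phi\cdot Y$ is maximal at $\xi$ along this curve, and $S_{\tau\tau}\ge0$ on $\Gamma$. Since $S$ changes sign with $\bn$, the set $\Gamma^+=\Gamma\cap\{S_{\tau\tau}>0\}$ projects injectively into $\Sigma'$. By \eqref{eq:smoothcost}, $r\int_{\Sigma'}|\det S|\,dA\to0$. The area formula therefore gives
\[
2\pi|I'|=\int_{\Gamma^+}S_{\tau\tau}\,dA+o(1).
\]
Since $S_{\tau\tau}+\frac12|S-\tau\otimes\tau|^2=\frac12(|S|^2+1)\le\frac14(|S|^4+3)$, we arrive at
\begin{equation}\label{eq:chain}
2\pi|I'|+\frac12\int_{\Gamma^+}|S-\tau\otimes\tau|^2\,dA\le\int_{\Gamma^+}\frac{|S|^4+3}4\,dA+o(1)\le\nu(I)+o(1).
\end{equation}
Letting $I'$ increase to $I$ concludes the proof.
\end{proof}

\section{Almost optimal slabs are tubular: Proof of Proposition \ref{prop:tube}}\label{sec:tube}

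\subsection{Monotonicity of the density}
Fix a smooth function $\psi$ with $\psi=1$ on $[0,\frac12]$, $\psi'<0$ on $(\frac12,1)$, and $\psi=0$ on $[1,\infty)$. For a measure $m$ on $\R^3$, put
\[
\Theta_m(x,r)=\frac{\int\psi(|z-x|/r)\,dm(z)}{r^2\int_{\R^2}\psi(|\xi|)\,d\xi}.
\]
We write $\Theta_X$ when $m=\rho^{-1}\sum_{z\in X}\delta_z$.

\begin{lemma}[Density bounds]\label{lem:mono}
Let $\eps$ be small. Suppose that $X\cap B_{5/\eps}(x)$ has at most $C_*\eps^{-2}$ atoms and total excess at most $C_*\eps^2$. Then, with constants depending on $C_*$,
\begin{equation}\label{eq:mono}
\#(X\cap B_r(x))\le Cr^2,\qquad \Theta_X(x,r)\le\Theta_X(x,r')+C_1\big(r^{-2}+(\eps r')^{1/2}\big)
\end{equation}
for $1\le r\le r'\le1/\eps$. If $r\le c/\eps$, $x\in X'\subset X$, and $X'$ contains all neighbors of its atoms in $B_{r+2}(x)$, then
\begin{equation}\label{eq:lower}
\#(X'\cap B_r(x))\ge cr^2 .
\end{equation}
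\end{lemma}

\begin{proof}
Let $V$ be a smooth vector field supported in $B_{2/\eps}(x)$. Summing over atoms $z$ and their bond vectors $d$, we have
\[
\sum_{z,d}\big(V(z+d)-V(z)\big)\cdot d=-2\sum_{z,d}V(z)\cdot d .
\]
The trapezoidal rule on each bond and \eqref{eq:star} give the first variation formula
\begin{equation}\label{eq:firstvar}
\Big|\sum_z\tr(\Pi_zDV(z))\Big|\le C\sum_z\Big(e(z)^{1/4}(|V(z)|+|DV(z)|)+\sup_{B_2(z)}|D^3V|\Big).
\end{equation}
Take $V(z)=(z-x)\psi(t)$ with $t=|z-x|/r$. Then
\begin{equation}\label{eq:div}
\tr(\Pi DV)=2\psi(t)+t\psi'(t)+t|\psi'(t)|\,\frac{|(I-\Pi)(z-x)|^2}{|z-x|^2}.
\end{equation}
Let $\lambda=\sup_{1\le r\le4/\eps}r^{-2}\#(X\cap B_r(x))$. Dropping the last term and using H\"older's inequality, we find
\[
\partial_r\Theta_X(x,r)\ge-C\big(\lambda^{3/4}\eps^{1/2}r^{-1/2}+\lambda r^{-3}\big).
\]
We integrate from $r\ge r_0$ to $1/\eps$, and use the separation of the atoms for $r\le r_0$. This yields $\lambda\le C(r_0)+C\lambda^{3/4}+C\lambda r_0^{-2}$. For a large fixed $r_0$ we get $\lambda\le C$, and \eqref{eq:mono} follows.

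The same differential inequality holds for $X'$. By \eqref{eq:star}, $z\mapsto|z-x|^2$ is strictly subharmonic on the bond graph in $B_{r_0}(x)$ when $\eps$ is small. Hence a path of bonds from $x$ leaves this ball, and $\Theta_{X'}(x,r_0)\ge c/r_0$. For a large fixed $r_0$ this dominates the error $C_1r_0^{-2}$, which proves \eqref{eq:lower}.
\end{proof}

We will use the lemma with a fixed value of $C_*$, so that $C_1$ is fixed as well.

\subsection{Exact nets of density one}
Let $\mathscr E$ be the class of exact nets with $\Theta_X(x,r)\le1+C_1r^{-2}$ for all $x\in\R^3$ and $r\ge1$. It is closed under isometries and local limits. The proof above shows that \eqref{eq:lower} holds in $\mathscr E$ for all $r$.

\begin{lemma}[Liouville property]\label{lem:liouville}
There is $M_0$ such that every $X\in\mathscr E$ containing a disc of radius $M_0$ of a planar honeycomb is equal to that honeycomb.
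\end{lemma}

\begin{proof}
\emph{Step I.} Suppose first that $X\in\mathscr E$ contains $\HH_-=\HH'\cap\{x_2<0\}$, where $\HH'$ is a honeycomb in the plane $\{x_3=0\}$. Put $X'=X\setminus\HH_-$. Bonds between $X'$ and $\HH_-$ occur only within distance $2$ of the line $\R\be_1$. We claim that for every $\eta>0$ there is $C_\eta$ with
\begin{equation}\label{eq:wedge}
|x_3|\le\eta x_2+C_\eta\qquad\text{on }X'.
\end{equation}
Let $x^k\in X'$ have distance $d_k\to\infty$ from $\R\be_1$. Translate along $\be_1$ so that $x_1^k=0$. Along a subsequence, $x^k/d_k\to x^\infty$, and the measures $\rho^{-1}d_k^{-2}\sum_z\delta_{(z/d_k,\Pi_z)}$ converge to a measure $\mathcal V$ on pairs $(z,\Pi)$. Let $m$ be its first marginal. Then $\Theta_m\le1$, and $\int\tr(\Pi DV)\,d\mathcal V=0$ for all test fields $V$ by \eqref{eq:firstvar}.

Let $x$ lie in the open half-plane $\{x_3=0,\ x_2<0\}$. By \eqref{eq:div}, $\Theta_m(x,\cdot)$ is nondecreasing. The limit of $\HH_-$ alone gives it the value $1$ for small radii, so it is identically $1$. This has two consequences. The set $X'$ contributes no mass near $x$, and $(I-\Pi)(z-x)=0$ holds $\mathcal V$-almost everywhere. Using three noncollinear points $x$, we see that $m$ is supported in $\{x_3=0\}$. So $X'$ contributes no mass outside $\{x_3=0,\ x_2\ge0\}$. By \eqref{eq:lower}, $x^\infty$ lies in this half-plane, and \eqref{eq:wedge} follows.

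\emph{Step II.} For every projection $\Pi$ onto a plane, $\tr(\Pi\operatorname{diag}(1,-1,-1))\le0$. By \eqref{eq:star}, for $\delta>0$ the function
\[
f(x)=x_3-2\eta x_2-\delta(x_1^2-x_2^2-x_3^2)
\]
is therefore subharmonic on the bond graph. Let $U=X'\cap\{x_2\le C_\eta/\eta\}$, and let $\partial U$ be the set of atoms outside $U$ that are bonded to $U$. By \eqref{eq:wedge}, $x_2$ and $x_3$ are bounded on $U\cup\partial U$. Hence, if $U\neq\emptyset$, $f$ attains its maximum there on a finite set. Since no component is finite, this set meets $\partial U$.

At points of $\partial U\cap\HH_-$ we have $f\le2\eta+\delta$. At the other points of $\partial U$, \eqref{eq:wedge} gives $f\le\delta C'$, where $C'$ is independent of $\delta$. Letting $\delta\to0$ gives $x_3\le2\eta(x_2+1)$ on $U$. As $C_\eta$ may be taken arbitrarily large, this holds on $X'$. Letting $\eta\to0$ gives $x_3\le0$, and by symmetry $x_3=0$. Thus $X$ is planar, and $X=\HH'$.

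\emph{Step III.} If the lemma fails, there are $X_k\in\mathscr E$ containing discs of radius $k$ of honeycombs $\HH_k\ne X_k$. By Steps I and II, $\HH_k\not\subset X_k$. Enlarge the disc until its boundary meets a site of $\HH_k\setminus X_k$, and move this site to the origin. A local limit of $X_k$ contains half of a honeycomb, so it is that honeycomb. By (N2), $X_k$ then coincides with $\HH_k$ near the origin for large $k$. This contradicts $0\notin X_k$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tube}}
We argue by contradiction. It suffices to consider sequences with $p_k\to0$, $\delta_k\to0$, and $T_k\to\infty$ that satisfy the hypotheses for $j=0$, and to show that a subsequence is $o(1)$-tubular at $0$. By Proposition \ref{prop:length} and additivity,
\begin{equation}\label{eq:equal}
\nu_k(I)\to2\pi|I|\qquad\text{for every bounded interval }I.
\end{equation}
In particular, Lemma \ref{lem:mono} applies in every fixed slab. All statements below hold for large $k$, and we pass to subsequences without mention.

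\emph{Step I: Confinement.} For $i\in\Z$, let $X'$ be a component of the part of $X$ in the slab over $(i-2,i+3)$ that crosses $(i-1,i+2)$. We apply Proposition \ref{prop:length} to $X'$ and compare with \eqref{eq:equal}. It follows that $X\setminus X'$ has $o(\eps^{-2})$ atoms over $(i-1,i+2)$. By \eqref{eq:lower}, it has none over $[i-\frac12,i+\frac32]$. Moreover, \eqref{eq:lower} and the bound on the number of atoms show that the connected set $X'$ has diameter at most $C/\eps$.

Let $i<i'$ be integers, let $x,x'$ be atoms with $\eps x_1\to i$ and $\eps x_1'\to i'$, and put $d=\eps|x'-x|$. Consider the part of $X$ over $[i,i']$. Its excess differs from that in $X$ only within $C/\eps$ of $x$ and $x'$. In the direction $x'-x$ it crosses an interval of length $d-2C$ whose slab avoids these two regions. Proposition \ref{prop:length}, applied in this direction, gives $d-2C\le i'-i+o(1)$. The lateral distance between $\eps x$ and $\eps x'$ is thus at most $C\sqrt{i'-i}$. After a lateral translation, we obtain for each $T\ge1$
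\begin{equation}\label{eq:drift}
\eps|(x_2,x_3)|\le C\sqrt T\qquad\text{for all atoms with }|\eps x_1|\le T.
\end{equation}

\emph{Step II: The contact set.} Let $m$ be the local weak limit of $\rho^{-1}\eps^2\sum_x\delta_{\eps x}$. We use the notation of Section \ref{sec:length} with $I'=(-T,T)$. By \eqref{eq:equal}, all inequalities leading to \eqref{eq:chain} are asymptotic equalities. Hence $\int_{\Gamma^+}|S-\tau\otimes\tau|^2\,dA\to0$, the rest of $\Sigma'$ has area $o(1)$, and the area measure of $Y|_{\Gamma^+}$ converges to $m$ over $I'$. By \eqref{eq:smoothcost} and \eqref{eq:jacobian},
\begin{equation}\label{eq:flat}
\int_\Gamma|\det S|\,dA+\int_{\Gamma^+}|J\mathcal F-1|\,dA+\int_{\Gamma\setminus\Gamma^+}J\mathcal F\,dA\to0 .
\end{equation}
Thus $m$ is also the limit of the image of $d\phi\,ds$ under $(\phi,s)\mapsto o$. In particular, it has mass $2\pi$ per unit length.

\emph{Step III: The tilt vanishes.} Let $K_k(s)\subset\R^2$ be the convex hull of $\mathcal Z_s$. Its support function is
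\[
f(\phi,s)=\max\big\{\be_\phi\cdot z+\sqrt{r^2-(z_1-s)^2}:\ z\in\mathcal Z,\ |z_1-s|\le r\big\},
\]
which is upper semicontinuous. For each $(\phi,s)$ choose a maximizer $z$, using the one selected in $\Gamma$ when available, and put $t(\phi,s)=(s-z_1)/r$. On $\Gamma$ this is $\bn_1$. Since the square root is strictly concave, $z_1$ is nondecreasing in $s$. Consequently,
\[
t(\phi,s')-t(\phi,s)\le V_k(\phi):=\int_{-T}^T|\partial_st|\,ds\qquad\text{for }s<s',
\]
where $\partial_st$ is the almost everywhere derivative. Up to a null set, $S^1\times I'$ is a countable union of sets on which $t$ is the composition of $\bn_1$ with a smooth local inverse of $\mathcal F$. Hence \eqref{eq:jacobian} and \eqref{eq:flat} give $\int V_k\,d\phi\le\int_\Gamma|\det S|\,dA\to0$.

Suppose that $|s|\le T/2$ and $t(\phi,s)<-V_k(\phi)-\alpha$ for some $\alpha>0$. Then $t<-\alpha$ on $[s,T)$. Keeping the maximizer fixed, we see that the lower right derivative of $f(\phi,\cdot)$ exceeds $\alpha$ there. By upper semicontinuity, $f(\phi,T)-f(\phi,s)\ge\alpha T/2$, and \eqref{eq:drift} gives $\alpha\le C/\sqrt T$. Positive values of $t$ are treated by moving to the left. Thus
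\[
|t(\phi,s)|\le V_k(\phi)+C/\sqrt T\qquad\text{for }|s|\le T/2 .
\]
As $T$ is arbitrary, the supremum of $|t(\phi,\cdot)|$ over any bounded interval tends to zero in measure in $\phi$. The same one-sided derivative bounds then show that the oscillation of $f(\phi,\cdot)$ on this interval tends to zero in measure. The functions $f(\cdot,s)$ are equi-Lipschitz by \eqref{eq:drift}. Therefore $K_k(s)$ converges, locally uniformly in $s$, to a single compact convex set $K$.

\emph{Step IV: Density one.} If $K$ were a point or a segment, then for almost every $\phi$ the points $o$ would approach an extreme point of $K$. The measure $m$ would be carried by at most two lines, contradicting $m(B_r)\le Cr^2$. So $K$ has interior points.

The map $o=Y+r\bn$ is injective on $\Gamma$, because a supporting line of $K_k(s)$ at $o$ must be tangent to the disc through $o$ and thus determines $\phi$. This map takes values in $\{s\}\times\partial K_k(s)$, and its differential is $I+rS$. For a continuous $F\ge0$ with compact support over $I'$, the coarea formula gives
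\[
\int_{\Gamma^+}F(o)\,|\det(I+rS)|\,|\bn_\perp|\,dA\le\int\!\!\int_{\partial K_k(s)}F(s,\cdot)\,d\mathcal H^1\,ds .
\]
By Steps II and III, the left side tends to $\int F\,dm$. Hence
\begin{equation}\label{eq:multone}
m\le\mathcal H^2|_{\R\times\partial K}.
\end{equation}
Every tangent cone of $\R\times\partial K$ consists of two half-planes, so $\limsup_{r\to0}\Theta_m(x,r)\le1$ for all $x$. In \eqref{eq:mono} take $r'=\delta/\eps$, let $k\to\infty$, and then let $\delta\to0$. We conclude that every local limit of $X_k-x^k$, with $\eps x^k$ bounded, belongs to $\mathscr E$.

\emph{Step V: Graphene everywhere.} Suppose that $x^k$ is the center of a chart of radius $M_0+10$ and that $\eps x^k$ is bounded. By (N2) and Lemma \ref{lem:liouville}, every local limit of $X_k-x^k$ is a honeycomb. So, uniformly in a fixed slab, the property of being the center of such a chart passes from an atom to its neighbors. It holds near the contact points, and by the connectedness in Step I it holds for all atoms in the slab. Moreover, on every ball of fixed radius about such an atom, $X_k$ is $o(1)$-close to a honeycomb.

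\emph{Step VI: The tube.} Start from a chart at an atom with $\eps x_1\to0$. By uniqueness of charts and simple connectedness, it extends to a map $y_k:\HH\cap B_{T/\eps}\to X_k$ that is locally a chart, for every fixed $T$.

We claim that $y_k$ is injective on balls of radius $c/\eps$. Suppose that it is injective on balls of radius $r$. By \eqref{eq:rigid}, the fourth powers of the differences of neighboring frames then add up to at most $C\eps^2$ on balls of radius $r/2$. By Morrey's inequality, the frames oscillate by at most $C(\eps r)^{1/2}$ on balls of radius $2r$. If $\eps r$ is small, $\nabla\mathrm Iy_k$ is close to a fixed isometry on each such ball, so $y_k$ is injective there. The claim follows by doubling $r$, starting from a large fixed radius.

Morrey's inequality now shows that $\eps y_k(\cdot/\eps)$ and its frames converge locally uniformly. The limit is a $C^1$ isometric immersion of $\R^2$. By \eqref{eq:lower} and \eqref{eq:multone}, it takes values in the flat cylinder $\R\times\partial K$. Being a local isometry, it has the form
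\[
\xi\mapsto\big(\hT_\infty\cdot\xi,\ \gamma(\hc_\infty\cdot\xi)\big),
\]
where $\hc_\infty,\hT_\infty$ are orthonormal and $\gamma$ is a $C^1$ arclength parametrization of $\partial K$. Local injectivity gives $m\ge\mathcal H^2|_{\R\times\partial K}$. So equality holds in \eqref{eq:multone}, and $\partial K$ has length $2\pi$.

For each small $\delta>0$, the images of the discs of radius $\delta/\eps$ about $0$ and $2\pi\hc_\infty/\eps$ must intersect. Otherwise $m$ would have multiplicity two somewhere. By uniqueness of charts, $y_k$ is invariant under a symmetry of $\HH$ taking a point of the first disc to a point of the second. Since the frames converge, the linear part of this symmetry is the identity. It is therefore a translation by some $\bc_k\in\Lambda$ with $\eps\bc_k\to2\pi\hc_\infty$.

Any other coincidence $y_k(\xi)=y_k(\xi')$ similarly yields a period. After subtraction of a multiple of $\bc_k$, this period has length $o(1/\eps)$ and hence vanishes. So $y_k$ is injective modulo $\bc_k$. Its image is closed under bonds away from the ends, so by Step I it contains all atoms over $[-2,2]$. This proves (T1) and (T2). Along $\hc_\infty$ the limiting frames make exactly one full turn about $\be_1$, which proves (T3).\qed

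\section{Cost of a tube controls its defects: Proof of Proposition \ref{prop:relaxed} and Proposition \ref{prop:block}}\label{sec:calibration}

Let $\pi\le\eps|\bc|\le4\pi$ and $P=(\eps/h)^3\in[\frac18,8]$. All estimates below are uniform in $\hc$ and $P$. On a fixed patch we now write
\[
y=(\xi+h^2u,\ hw),
\]
and $q,\kappa,\chi,N$ refer to the rescaled pair $(u,w)$. The quantities $e/h^4$, $G/h^2$, and $(\omega_i^\pm)^2/h^2$ extend to smooth functions of $(h,u,w)$ that are even in $h$. So do the deviations of bond lengths and angles, divided by $h^2$. On bounded sets they differ from their values at $h=0$ by $O(h^2)$ in $C^2$. By Lemma \ref{lem:expand},
\begin{equation}\label{eq:e0}
(e/h^4)|_{h=0}=bq^4+\mathcal R .
\end{equation}
Here $\mathcal R$ is a positive definite quadratic form in five rescaled quantities: the deviations of the three bond lengths and two differences of the bond angles.

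\subsection{Relaxed nanotubes}
\begin{proof}[Proof of Proposition \ref{prop:relaxed}]
Let $\bar e$ be the mean excess of the two orbits of $y_\zeta$, computed with the bonds of $\HH$, and put
\[
\mathcal E_h(\zeta)=\frac{\bar e}{4bh^4}-P\ell(\hT).
\]
Under \eqref{eq:closed} we have $H_p=-\frac32+4bh^4\mathcal E_h$. In coordinates adapted to the tangent plane of the cylinder, \eqref{eq:helical} becomes at $h=0$
\begin{equation}\label{eq:limitfamily}
w=\tfrac12|\bk|(\hk\cdot\xi)^2+s_3\one_{\Lambda'},\qquad u=A\xi+s\one_{\Lambda'}+u_{\bk,s_3},
\end{equation}
where the last term does not depend on $(A,s)$. Thus $q=|\bk|\pm4s_3$ on the two sublattices. The five quantities in $\mathcal R$ at a site of $\Lambda$ are an invertible affine function of $(A,s)$, since $(A,s)$ parametrizes the infinitesimal deformations of a planar star modulo rigid motions. For $s_3=0$ a half-turn exchanges the two sublattices. So there is exactly one $(A,s)$ for which $\mathcal R$ vanishes at all sites.

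Let $\zeta_0$ be this parameter for $\bk=\hc$ and $s_3=0$. By \eqref{eq:e0}, it is a nondegenerate minimizer of $\mathcal E_0$ under \eqref{eq:closed}, with value $\frac14-P$. The implicit function theorem yields both the polyhedral nanotube and the minimizer $\zeta_*$ of $\mathcal E_h$. Both parameters are $\zeta_0+O(h^2)$, and $\mathcal E_h(\zeta_*)=\frac14-P+O(h^2)$.
\end{proof}

At $h=0$ and $\zeta=\zeta_0$, the constraints $\vartheta(\bc)/2\pi$ and $\ell(\hc)$ have the independent differentials $\hc\cdot d\bk$ and $-\hT\cdot d\bk$. Moreover, $d\mathcal E_0=\hc\cdot d\bk$. Hence there are multipliers $\alpha=1+O(h^2)$ and $\beta=O(h^2)$ such that $\zeta_*$ is a critical point, in the full eight-parameter family, of
\begin{equation}\label{eq:lagrange}
\frac{\bar e}{4bh^4}-\alpha\frac{\vartheta(\bc)}{2\pi}-P\ell(\hT+\beta\hc).
\end{equation}

\subsection{A pointwise inequality}
We now replace the last two terms of \eqref{eq:lagrange} by local quantities that make sense for every deformation. Label the $a_j$ so that $\bc=n_1a_1+n_2a_2$ with $n_1,n_2\ge0$. Then $a_i\cdot\hc\ge\sqrt3/2$ for $i=1,2$. Let $\vartheta_i=h\,a_i\cdot\hc+O(h^3)$ be the value of $\vartheta(a_i)$ at $\zeta_*$, so that $n_1\vartheta_1+n_2\vartheta_2=2\pi$. Define
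\[
\Phi(v)=\frac1{4\pi}\sum_\pm\sum_{i=1,2}\frac{n_i}{\vartheta_i}\,\omega_i^\pm(v)^2 .
\]
For $y_\zeta$ we have $\omega_i^\pm=\vartheta(a_i)$. At $\zeta_*$, therefore, $\Phi=1$ and $d\Phi=2\,d\vartheta(\bc)/2\pi$.

Write $\hT+\beta\hc=\gamma_1a_1+\gamma_2a_2$ and $\partial_ay(v)=\frac12(y(v+a)-y(v-a))$. Define
\[
W(v)=\gamma_1\partial_{a_1}y(v)+\gamma_2\partial_{a_2}y(v)+\gamma_3\big(\partial_{2a_1}y(v)-2\partial_{a_1}y(v)\big),
\]
where $\gamma_3$ solves
\[
\gamma_1\sin\vartheta_1+\gamma_2\sin\vartheta_2+\gamma_3(\sin2\vartheta_1-2\sin\vartheta_1)=0 .
\]
Since $\gamma_1\vartheta_1+\gamma_2\vartheta_2=O(h^3)$ and $\vartheta_1\ge ch$, the number $\gamma_3$ is bounded. For $y_\zeta$ we have $\be_1\cdot W=\ell(\hT+\beta\hc)$. At $\zeta_*$ the vector $W$ is parallel to $\be_1$, by the choice of $\gamma_3$. So $|W|$ and $\ell(\hT+\beta\hc)$ agree to first order at $\zeta_*$. Finally, $G=0$ for every $y_\zeta$, because the six angles at a site are then the angles of two triangles.

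Let $Q=\{0,a_1,\dots,a_6\}$ and $\mathcal P=\bigcup_{v\in Q}Z_v$. The \emph{shape} of $y|_{\mathcal P}$ is the normalized pair $z=(u,w)$, and its mirror image is $\bar z=(u,-w)$. Let $z_*$ be the shape of $y_{\zeta_*}$, with the sign of $w$ chosen as in \eqref{eq:limitfamily}. Put
\[
\mathcal L(z)=\frac17\sum_{v\in Q}\Big(\frac{\langle e\rangle(v)}{4bh^4}-\frac\alpha2\Phi(v)-\frac{G(v)}{h^2}\Big)-P|W(0)| .
\]
By \eqref{eq:lagrange}, $z_*$ is a critical point of $\mathcal L$ among the shapes of the maps $y_\zeta$. Its value is $\mathcal L(z_*)=\mathcal E_h(\zeta_*)-\alpha/2$.

To make $z_*$ critical among all shapes, we add a null Lagrangian. Let $z_v=(u_v,w_v)$ be the shape of $y(v+\cdot)$ on $Z_0$, and let $q_v$ be the value of $q(0)$ for $w_v$. Put
\[
\Psi(v)=(u_v,\ q_vw_v),\qquad \mathcal M(z)=\big(\Psi(a_j)-\Psi(0)\big)_{j=1}^6 .
\]
Both $\mathcal L$ and $\mathcal M$ are invariant under $z\mapsto\bar z$. On bounded sets they differ by $O(h^2)$ in $C^2$ from their limits $\mathcal L_0$ and $\mathcal M_0$ at $h=0$.

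\begin{lemma}[Coercivity on a patch]\label{lem:patch}
There is $\delta_*>0$ such that for small $h$ there exists a vector $\lambda=O(h^2)$ with
\[
\mathcal L(z)-\lambda\cdot\mathcal M(z)\ge\mathcal L(z_*)+c\,d(z)^2,\qquad d(z)=\min\{1,|z-z_*|,|\bar z-z_*|\},
\]
for all shapes with $h^2N\le\delta_*$.
\end{lemma}

\begin{proof}
\emph{Step I: The limit $h=0$.} In the limit $|W|=1$ and, by Lemma \ref{lem:expand},
\[
\Phi=\frac12\sum_\pm\sum_i\frac{n_i}{|\bc|\,a_i\cdot\hc}\,|(\kappa\pm\chi J)a_i|^2 .
\]
From $\bc=n_1a_1+n_2a_2$ we find
\[
\sum_i\frac{n_i}{|\bc|\,a_i\cdot\hc}\,a_i\otimes a_i=\hc\otimes\hc+\sigma\,\hT\otimes\hT,\qquad \sigma=\tan\theta\tan(\tfrac\pi3-\theta)\le\tfrac13 .
\]
Hence $\Phi=|\kappa|^2+2\chi^2-(1-\sigma)(|\kappa\hT|^2+\chi^2)$. Together with \eqref{eq:gauss} and \eqref{eq:e0}, this shows that $\mathcal L_0+\frac14+P$ is the mean over $v\in Q$ of
\begin{equation}\label{eq:squares}
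\frac{\langle\mathcal R\rangle}{4b}+\frac{\langle(q^2-1)^2\rangle}4+\frac{\langle q^2\rangle-\langle q\rangle^2}2+\frac{1-\sigma}2\big(|\kappa\hT|^2+\chi^2\big).
\end{equation}
All terms are nonnegative. They vanish exactly when $\mathcal R=0$, $\chi=0$, $q\equiv\pm1$, and $\kappa=\pm\hc\otimes\hc$, where we use $\tr\kappa=\langle q\rangle$. The sign is the same in all cells, because adjacent cells share an inner site. These conditions determine $w$ and then $u$. So $\mathcal L_0$ has exactly two minimizers, the shape $z_\circ$ of $\zeta_0$ and its mirror image. The linearized conditions determine the variations of $w$ and $u$ in the same way, so both minimizers are nondegenerate.

\emph{Step II: The multiplier.} We claim that $\dim\ker D\mathcal M_0(z_\circ)\le8$. Since $q=1$ at $z_\circ$, the map $z_v\mapsto\Psi(v)$ is a local diffeomorphism there. Along a vector in the kernel, the variation $\dot z_v$ is thus independent of $v\in Q$. It determines $\dot z$, because the cells overlap in stars.

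The edge $[0,a_j]$ belongs to $Z_0$ and, in the opposite position, to $Z_{a_j}$. So the jumps of the normal derivative of $\mathrm I\dot w$ across opposite edges at $0$ agree, which means $\dot\chi=0$. Likewise, $\dot q$ takes the same value at the three neighbors of $0$, since they differ by vectors $a_j$. Hence $\dot w$ is determined by $\dot\kappa$ and $\dot q(0)$. The six angles at $0$ vary like the angles of two triangles, so $0=\dot G=\hT\cdot\dot\kappa\hT$. This leaves at most three dimensions for $\dot w$.

Suppose that $\dot w=0$ and that the five planar parameters of one star centered in $\Lambda'$ do not vary. Then no such star in $\mathcal P$ varies. These stars fix all sides of the six triangles at $0$, and then the whole cell $Z_0$. Thus $\dot z=0$, and the claim follows.

By \eqref{eq:limitfamily}, the map from $\zeta$ to the shape of $y_\zeta$ is an immersion at $h=0$, and hence for small $h$. Its image is an eight-dimensional manifold on which $\mathcal M$ vanishes. By the claim, the tangent space of this manifold at $z_*$ equals $\ker D\mathcal M(z_*)$, and the nonzero singular values of $D\mathcal M(z_*)$ are bounded below. Now $D\mathcal L(z_*)$ vanishes on this tangent space. It is $O(h^2)$ by Step I, since $z_*=z_\circ+O(h^2)$. Therefore $D\mathcal L(z_*)=\lambda\cdot D\mathcal M(z_*)$ for some $\lambda=O(h^2)$.

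\emph{Step III: Conclusion.} The function $\mathcal L-\lambda\cdot\mathcal M$ has the critical points $z_*$ and $\bar z_*$, and it converges to $\mathcal L_0$ in $C^2_{\rm loc}$. By Step I, the assertion holds on any fixed bounded set for small $h$.

It remains to consider large $N$. If $h^2N\le\delta_*$, then $|\mathcal M|\le CN$ and $|W|\le1+Ch^2(1+N)$. The errors in Lemma \ref{lem:expand} become $O(h^2N^2)=O(\delta_*N)$ after rescaling. The computation of Step I therefore gives
\[
\mathcal L-\lambda\cdot\mathcal M\ge\sum_{v\in Q}\Big(c\frac{\langle e\rangle}{h^4}-C\langle q^2\rangle+c\big(|\kappa\hT|^2+\chi^2\big)\Big)-C-C(\delta_*+h^2)N .
\]
By \eqref{eq:gauss}, $q^2\le Ce^{1/2}/h^2+C\delta_*N$. Also $|\kappa|\le C(|\langle q\rangle|+|\kappa\hT|)$. Using \eqref{eq:korn} on each cell, we conclude that $\mathcal L-\lambda\cdot\mathcal M\ge cN-C$ for small $\delta_*$ and $h$. This proves the assertion for large $N$.
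\end{proof}

\subsection{Proof of Proposition \ref{prop:block}}
Let $\eta_0$ be small. By uniqueness of charts, the parametrizations at $j_-,\dots,j_+$ fit together into one injective map $y$ from a strip in $\HH/\Z\bc$ to $X$. By \eqref{eq:rigid} and the cost bound, all its patches satisfy $h^2N\le C\eps$.

Let $V=\{v\in\Lambda/\Z\bc:\sigma_-\le\hT\cdot v<\sigma_+\}$, and let $\partial V$ be the set of sites of $\Lambda/\Z\bc$ within a large fixed distance of the two boundary circles. By (T2) we can choose $\sigma_\pm$ with two properties. All patches centered in $V\cup\partial V$ are mapped into the slab over $I$. On the two parts of $\partial V$, the function $\eps y_1$ is within $C(\eta+\eps)$ of the respective endpoints of $I$. Since $\#\partial V\le C/\eps$, \eqref{eq:rigid} and the Cauchy-Schwarz inequality give
\[
\mathcal B:=\sum_{v\in\partial V}(1+N(v))\le C\eps^{-1}+C\eps^{-2}(\eps^{-1}\eps^2)^{1/2}\le C\eps^{-3/2},
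\]
where $N(v)$ refers to the shape $z(v)$ of the patch at $v$. We sum Lemma \ref{lem:patch} over $v\in V$ and consider the terms in turn.

The terms $\mathcal M$ telescope. So do the terms $G/h^2$, because the angles of each triangle add up to $\pi$. Both sums are $O(\mathcal B)$.

For $\Phi$, fix a path from $0$ to $\bc$ with $n_1$ steps $a_1$ and $n_2$ steps $a_2$ that stays within a bounded distance of $\R\bc$. Moving a triangle along a translate of this path produces a loop of frames, which is noncontractible by (T3). Its lift to the unit quaternions joins antipodal points. The rotation angles $\omega_l$ of its steps therefore satisfy $\sum_l\omega_l\ge2\pi$. If step $l$ is $a_{i(l)}$, then $\sum_l\vartheta_{i(l)}=2\pi$, and the Cauchy-Schwarz inequality gives $\sum_l\omega_l^2/\vartheta_{i(l)}\ge2\pi$. Summing over the translates by $v\in V$ and over both classes, we obtain
\[
\sum_{v\in V}\Phi(v)\ge\#V-C\mathcal B .
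\]

For $W$ we use $|W|\ge\be_1\cdot W$. For $a\in\Lambda$, a half-open strip of height $|\hT\cdot a|$ contains exactly $\frac12\rho|\bc||\hT\cdot a|$ sites of $\Lambda/\Z\bc$. Hence the sum of $\be_1\cdot\partial_ay$ over $V$ telescopes to $\frac12\rho|\bc|\eps^{-1}(\hT\cdot a)(|I|+O(\eta+\eps))$. Since $\hT\cdot(\gamma_1a_1+\gamma_2a_2)=1$,
\[
\sum_{v\in V}|W(v)|\ge\frac{\rho|\bc|}{2\eps}\big(|I|-C(\eta+\eps)\big).
\]

Finally, each atom enters the terms $\langle e\rangle$ with total weight at most $\frac12$. We multiply the summed inequality by $8bh^4$. Using $4bh^4P\rho|\bc|=p$ and $4bh^4\mathcal E_h(\zeta_*)=H_p(\mathcal N_\bc)+\frac32$, and noting that the slab contains at least $2\#V$ atoms, we get
\[
\sum_{\eps x_1\in I}(e(x)+\mu)\ge\frac p\eps\big(|I|-C(\eta+\eps)\big)-C\eps^4\mathcal B+2\#V\big(H_p(\mathcal N_\bc)-g(p)\big)+c\eps^4\sum_{v\in V}d(z(v))^2 .
\]
After division by $4b\rho\eps^2$, the first two terms are at least $2\pi|I|-C(\eta+\eps^{1/2})$.

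The last two terms control the defects. If $\mathcal N_\bc$ is not optimal, then $H_p(\mathcal N_\bc)-g(p)\ge c(p)$, as there are finitely many $\bc$. Suppose that it is optimal. Overlapping patches determine their relative position. Hence there are $R'$ and $\delta'>0$, depending on $p$ and $R$, such that $y(\xi)$ is $R$-perfect whenever all sites $v$ within $R'$ of $\xi$ lie in $V$ and have $d(z(v))\le\delta'$. Here (T2) ensures that no other atom enters $B_R(y(\xi))$ if $R'$ is large. In both cases the last two terms are at least $c(p,R)$ times the number of defective atoms, not counting at most $C(p,R)$ atoms near the ends. After decreasing $c(p,R)$, these are absorbed in the error $\eps^{1/2}$.\qed

\section{Selection of the chirality: Proof of Theorem \ref{th:chirality}}\label{sec:chirality}

The parameters of the polyhedral nanotube are within $O(h^2)$ of the minimizer $\zeta_*$. The two values of $\mathcal E_h$ therefore differ by $O(h^4)$, and it suffices to expand the enthalpy of the polyhedral tube. Let $r$ be its radius and $\alpha$ its bond angle, and put $\delta=1+2\cos\alpha$. By Lemma \ref{lem:expand},
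\[
\delta=\tfrac3{16}h^2+O(h^4),\qquad \bar e=3v_3(\alpha)=b\big(\tfrac{16}3\delta\big)^2\big(1+c_3\delta+O(\delta^2)\big),
\]
where $c_3\in\R$ depends only on $v_3$.

Second neighbors have squared distance $3-\delta$. By \eqref{eq:helical}, this is also $|(I+h^2A)a_j|^2-\frac1{12}h^2(a_j\cdot\hc)^4+O(h^4)$. Let $\theta_j$ be the angle from $\hc$ to $a_j$. Up to $O(h^2)$,
\[
\tfrac23a_j\cdot Aa_j=\tfrac14\cos^4\theta_j-\tfrac1{16}=\tfrac1{32}+\tfrac18\cos2\theta_j+\tfrac1{32}\cos(6\theta_j-2\theta_j).
\]
Here $6\theta_j$ is independent of $j$ modulo $2\pi$, and $\cos6\theta_j=\cos6\theta$. These relations determine $A$ and give
\begin{equation}\label{eq:rl}
r^2=h^{-2}+\frac{5+\cos6\theta}{32}+O(h^2),\qquad \ell(\hT)=1-\frac{3+\cos6\theta}{64}h^2+O(h^4).
\end{equation}

To relate $\delta$ and $r$, let $d_1,d_2,d_3$ be the bonds at an atom. Their Gram matrix has the eigenvalue $\delta$ on $(1,1,1)$ and the eigenvalue $(3-\delta)/2$ on its orthogonal complement. For a vector $v$ write $v_i=v\cdot d_i$, and let $\bar v$ be the mean of the $v_i$. Then
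\[
v\cdot v'=\frac2{3-\delta}\sum_i(v_i-\bar v)(v_i'-\bar v')+\frac{3\bar v\bar v'}\delta .
\]
Take $v=\be_1$, and let $v'$ be the inward radial vector of length $2r$. All atoms lie on one cylinder, so $v_i'=1-v_i^2$. Also $v_i=\sin(\psi+2\pi i/3)+O(h^2)$, where $\psi$ is the angle from $\hc$ to a bond of $\HH$, so that $\sin^23\psi=\frac12(1+\cos6\theta)$. The relations $v\cdot v'=0$, $|v|=1$, and $|v'|=2r$ give successively
\begin{gather*}
\bar v=-\frac\delta3\sin3\psi+O(\delta^2),\qquad \bar v'=\frac12+\frac\delta6(1+\sin^23\psi)+O(\delta^2),\\
4r^2=\frac3{4\delta}+1+\frac{\cos6\theta}4+O(\delta).
\end{gather*}
With \eqref{eq:rl} we obtain $\delta=\frac3{16}h^2\big(1+\frac1{32}(3+\cos6\theta)h^2+O(h^4)\big)$.

Put $x=h/\eps\in[\frac12,2]$. The construction of $\zeta_*$ makes sense for all small real $h$ and all directions $\hc$. It defines a smooth function of $(x,\theta,\eps)$,
\[
F(x,\theta)=\frac{H_p(\mathcal N_\bc)+\frac32}{b\eps^4}=x^4-4x+\eps^2\Big(f(x)+\frac{x^6+x^3}{16}\cos6\theta\Big)+O(\eps^4),
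\]
where $f$ is a polynomial independent of $\theta$. By the symmetries of $\HH$ and uniqueness of $\zeta_*$, the function $F$ is even about $\theta=0$ and about $\theta=\pi/6$. The $\theta$-derivative of the remainder is therefore $O(\eps^4|\sin6\theta|)$. Hence $F(x,\theta)-F(x,\pi/6)$ is comparable to $\eps^2(\pi/6-\theta)^2$ on $[0,\pi/6]$. Moreover, $F(\cdot,\pi/6)$ is uniformly convex, with minimizer $x_\eps=1+O(\eps^2)$. With $\lambda_\eps=2\pi/(\eps x_\eps)$, it follows that $F-\min F$ is comparable to
\begin{equation}\label{eq:bracket}
\eps^2\big((|\bc|-\lambda_\eps)^2+(\pi/6-\theta)^2\big).
\end{equation}

The vector $\bc=(n+j)a_1+(n-j)a_2$ has $|\bc|^2=9n^2+3j^2$ and $\pi/6-\theta=O(j/n)$. Choose $n$ with $3n\le\lambda_\eps<3n+3$. Then some $j=O(\sqrt n)$ gives $|\bc|-\lambda_\eps=O(n^{-1/2})$, so that \eqref{eq:bracket} is $O(\eps^3)$. The same bound must hold for every optimal $\bc$, which proves Property 1.

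The function $\eps\mapsto\lambda_\eps$ is continuous and takes all large values. If $\lambda_\eps=3n$, then \eqref{eq:bracket} vanishes only for the armchair tube $(n,n)$. Since there are finitely many competitors, this tube remains the only optimal one for nearby forces. This proves Property 2. If $\lambda_\eps=3n+\frac32$, then \eqref{eq:bracket} is at least $c\eps^2$ for all armchair and zigzag tubes, so none of them is optimal. This proves Property 3.\qed

\end{document}
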